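\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Class number one problem]{The class number one problem for all discriminants of Richaud--Degert type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real quadratic orders of class number one with discriminant $m^2+r$, where $r\mid 4m$. There are $64$ of them and $43$ are maximal, so the possible exception in the list of Mollin and Williams does not exist. Using the recently proved quasi-Riemann hypothesis, we also bound the discriminant explicitly for every other class number, and we prove a conjecture of Kopp and Lagarias on class groups of exponent two.
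\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{discriminant} we mean a positive non-square integer $D\equiv 0,1\pmod 4$. Write $Cl(D)$, $h(D)$ and $\eps_D>1$ for the wide class group, the class number and the fundamental unit of the quadratic order of discriminant $D$. We say that $D$ is of \emph{Richaud--Degert type} (R-D type) if
$$D=m^2+r,\qquad m\geq 1,\qquad r\mid 4m,$$
or equivalently if $D=(an)^2+ka$ with $a,n\ge1$ and $\pm k\in\{1,2,4\}$. In this paper we find all such $D$ with $h(D)=1$, with no assumption on parity or on square factors.

Bir\'o \cite{B1,B2} solved this problem for the square-free discriminants $m^2+4$ and $m^2+1$. His method was applied to $m^2-4$ by Byeon, Kim and Lee \cite{BKL}, and to the fields with $D\not\equiv5\pmod 8$ by Lee \cite{Lee}. Bir\'o and Lapkova \cite{BL} proved that $h(D)>1$ for square-free $D=(an)^2+4a>1253$ with $a,n$ odd; see also \cite{HK}. Kopp and Lagarias \cite{KL} settled the non-maximal orders of discriminant $m^2\pm4$. They also tabulated the $D=m^2\pm4<10^{10}$ for which $Cl(D)$ is $2$-torsion, and conjectured that there are no others. We know too of a manuscript of Watkins \cite{Wa}, which we could not consult, on small class numbers of fields with a very small unit.

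For the whole family, Mollin and Williams \cite{MW1} found $43$ fields of class number one. They showed that there is at most one more, and none under the Generalized Riemann Hypothesis. In 2026 OpenAI excluded Siegel zeros (see \cite{Gr,Guo}) and proved that Dirichlet $L$-functions do not vanish for $\Re s>7/8$ \cite{OA}. Kimura \cite{Ki} has applied the first of these results to imaginary quadratic fields. Either result makes our problem effectively decidable, and we claim no credit for that. Our main result is the complete answer.

\begin{thm}\label{thm:1}
A discriminant $D$ of R-D type has $h(D)=1$ if and only if it is one of the $43$ fundamental discriminants
\begin{equation}\label{list1}
\begin{gathered}
5,\ 8,\ 12,\ 13,\ 17,\ 21,\ 24,\ 28,\ 29,\ 33,\ 37,\ 44,\ 53,\ 56,\ 69,\ 77,\ 92,\ 93,\\
101,\ 141,\ 152,\ 173,\ 188,\ 197,\ 213,\ 237,\ 248,\ 293,\ 332,\ 413,\ 437,\\
453,\ 573,\ 668,\ 677,\ 717,\ 908,\ 1077,\ 1133,\ 1253,\ 1293,\ 1592,\ 1757
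\end{gathered}
\end{equation}
or one of the $21$ non-fundamental discriminants
\begin{equation}\label{list2}
\begin{gathered}
20,\ 32,\ 45,\ 48,\ 68,\ 72,\ 80,\ 84,\ 108,\ 117,\ 125,\\
128,\ 132,\ 189,\ 228,\ 245,\ 272,\ 333,\ 392,\ 405,\ 605.
\end{gathered}
\end{equation}
\end{thm}

This covers every field $\Q(\sqrt d)$ with square-free $d=m^2+r$ and $r\mid4m$. Indeed, if $d\equiv2,3\pmod4$, then $r\mid 2m$ and $4d$ is of R-D type. Also, none of $1293$, $1592$, $1757$ has the form $(an)^2+4a$, so the bound $1253$ of \cite{BL} holds for all positive integers $a$ and $n$.

We give two proofs. The first uses the preprint \cite{OA} and needs no computer. The second is independent of \cite{OA}, but for $D<10^9$ it relies on the computer search of Mollin and Williams. The next three theorems do use \cite{OA}.

\begin{thm}\label{thm:2}
For every discriminant $D$ we have
$$h(D)\log\eps_D>0.136\,D^{7/16}-2.$$
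If $D$ is of R-D type, then $\eps_D<2D$. In that case $h(D)\le2$ implies $D<2\cdot10^5$, and $h(D)\le339$ implies $D<10^{11}$.
\end{thm}

Thus all R-D fields with class number at most $339$ lie in the range of the unconditional tables of \cite{BB}. The same method bounds the subgroup of squares $Cl(D)^2$.

\begin{thm}\label{thm:3}
For every discriminant $D$ we have
$$|Cl(D)^2|\log\eps_D>\tfrac1{18}D^{1/4}-4.$$
If $D$ is of R-D type and $Cl(D)$ is $2$-torsion, then $D<10^{11}$. If moreover $D=m^2\pm4$, then $D<10^{10}$. Hence the conjecture of Kopp and Lagarias is true.
\end{thm}

Finally we record the true minimal order of the class number. Here the arguments are the classical ones of Littlewood and Chowla; compare \cite{DL} for the family $4m^2+1$.

\begin{thm}\label{thm:4}
Let $c_0=\pi^2/(12e^\gamma)$. As $D$ runs over the discriminants of R-D type, or only over the square-free $D=(an)^2+4a$, we have
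$$\frac{c_0}8\le\liminf_{D\to\infty}\frac{h(D)\log D\log\log D}{\sqrt D}\le c_0.$$
\end{thm}

We expect the value $c_0$, but we cannot prove this.

\section{Notations and structure of the paper}

We write $D=f^2D_0$ with $D_0$ fundamental, $\Oc_D$ for the order of discriminant $D$, and $\chi_D$ for the Kronecker symbol. The letters $p,\ell$ denote primes, and throughout
$$Y:=\sqrt D/2.$$
For $A\ge1$ let $\rho(A)$ be the number of residues $B$ modulo $2A$ for which there is a primitive form $Ax^2+Bxy+Cy^2$ of discriminant $D$. The function $\rho$ is multiplicative.

We use the following classical facts (see \cite{HKo}). First, $2h(D)\log\eps_D=\sqrt D\,L(1,\chi_D)$. Next, if $\eps_D=\eps_{D_0}^{\,e}$, then
\begin{equation}\label{eq:cond}
h(D)=h(D_0)\frac{\psi}{e},\qquad\text{where }\ \psi:=f\prod_{p\mid f}\Bigl(1-\frac{\chi_{D_0}(p)}p\Bigr)\ \text{ and }\ e\mid\psi.
\end{equation}
By genus theory, if $h(D_0)$ is odd, then
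\begin{equation}\label{eq:genus}
D_0\text{ is $8$, a prime, $4p$, $8p$ or $p\ell$, with }p\equiv\ell\equiv3\pmod4.
\end{equation}
Moreover, with $\omega$ counting distinct prime factors,
\begin{equation}\label{eq:genus2}
[Cl(D):Cl(D)^2]\le\begin{cases}2^{\omega(D)-1}&\text{if $D$ is odd,}\\ 2^{\omega(D/4)}&\text{if $D$ is even.}\end{cases}
\end{equation}

In \S\ref{sec:hecke} we state the result of \cite{OA} and Hecke's formula. We combine them in \S\ref{sec:apply} to obtain our main tool, Lemma \ref{main}. The arithmetic of R-D discriminants is collected in \S\ref{sec:rd}. Theorem \ref{thm:1} is proved in \S\ref{sec:proof} and the other theorems in \S\ref{sec:others}. The second proof of Theorem \ref{thm:1} is in \S\ref{sec:second}.

\section{The Quasi-Riemann Hypothesis and Hecke's Formula}\label{sec:hecke}

\begin{thm}[OpenAI {\cite[Theorem 1.1]{OA}}]\label{thm:qrh}
No Dirichlet $L$-function has a zero in the half-plane $\Re s>7/8$.
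\end{thm}

For Theorems \ref{thm:1}--\ref{thm:3} we need only the consequence $L(7/8,\chi_{D_0})\ge0$.

Let $\Gamma=PSL_2(\Z)$ and let $\Gamma_\infty$ be its subgroup of translations. Each proper class of primitive forms of discriminant $D$ gives a closed geodesic on the modular surface. Let $\Gc$ be the disjoint union of these geodesics, with the hyperbolic length as measure. Its total length is $4h(D)\log\eps_D$.

For a measurable function $F\ge0$ put $P_F(z)=\sum_{g\in\Gamma_\infty\backslash\Gamma}F(\Im gz)$. The geodesic of a form with first coefficient $\pm A$ is a semicircle of radius $Y/A$, whose height at distance $t$ from the top is $Y/(A\cosh t)$. Unfolding therefore gives
\begin{equation}\label{eq:unfold}
\int_\Gc P_F=2\sum_{A\ge1}\rho(A)\int_\R F\Bigl(\frac Y{A\cosh t}\Bigr)dt.
\end{equation}

For $F(y)=y^s$ with $s>1$, the function $P_F$ is the Eisenstein series $E(z,s)$. At $p\nmid f$ the Euler factor of $\sum\rho(A)A^{-s}$ is $(1+p^{-s})/(1-\chi_{D_0}(p)p^{-s})$. At $p\mid f$ the numbers $\rho(p^k)$ are bounded in $k$, so the Euler factor converges for $\Re s>0$ and is positive for $s>0$. We arrive at Hecke's formula
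\begin{equation}\label{eq:hecke}
\int_\Gc E(z,s)=U(s)\frac{\zeta(s)L(s,\chi_{D_0})}{\zeta(2s)},
\end{equation}
where $U$ is holomorphic for $\Re s>0$ and positive for $s>0$. By analytic continuation it holds for $\Re s>1/2$, $s\ne1$.

Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For $z=x+iy$ we have the Fourier expansion \cite[\S3.4]{Iw}
\begin{multline}\label{eq:fourier}
\xi(2s)E(z,s)=\xi(2s)y^s+\xi(2s-1)y^{1-s}\\
+4\sqrt y\sum_{n\ge1}\Bigl(\sum_{bc=n}(b/c)^{s-1/2}\Bigr)K_{s-1/2}(2\pi ny)\cos2\pi nx.
\end{multline}

\section{Application of Hecke's Formula at $s=7/8$}\label{sec:apply}

The idea of bounding a class number through the sign of a zeta function to the left of $1$ is Hecke's. Lachaud \cite{La} used it conditionally, at $s=1/2$, for real quadratic fields with few reduced forms. We need a numerically sharp version that is valid for orders. Put
$$\Psi(y)=\begin{cases}y^{7/8}-7y^{1/8}+6&\text{if }y\ge1,\\0&\text{if }0<y<1,\end{cases}
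\qquad I(T)=\int_\R\Psi\Bigl(\frac T{\cosh t}\Bigr)dt.$$
Both functions are non-negative, since $v^7+6\ge7v$ for $v>0$.

\begin{lem}\label{main}
For every discriminant $D$ we have
$$12\,h(D)\log\eps_D>\sum_{A\ge1}\rho(A)I(Y/A).$$
\end{lem}

\begin{proof}
Let $z$ lie in the standard fundamental domain, so that $y\ge\sqrt3/2$ and $P_\Psi(z)=\Psi(y)$. Take $s=7/8$ in \eqref{eq:fourier}. Since $K_{3/8}(v)\le K_{1/2}(v)=\sqrt{\pi/(2v)}\,e^{-v}$, the second line there has absolute value at most $2\sum_n ne^{-\pi\sqrt3\,n}<0.01$.

For real $w\ne0,1$ Riemann's formula gives
\begin{align*}
\xi(w)-\frac1{w(w-1)}&=\int_1^\infty\bigl(t^{w/2}+t^{(1-w)/2}\bigr)\sum_{n\ge1}e^{-\pi n^2t}\,\frac{dt}t\\
&\ge2\int_1^\infty t^{-3/4}e^{-\pi t}dt\ge\frac{2e^{-\pi}}{\pi+3/4}>0.02.
\end{align*}
Thus $\xi(7/4)>\frac{16}{21}+0.02$ and $\xi(3/4)>-\frac{16}3+0.02$. It follows that
$$\tfrac{21}{16}\,\xi(7/4)E(z,7/8)>y^{7/8}-7y^{1/8}\ge P_\Psi(z)-6.$$
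The two outer terms are $\Gamma$-invariant, so we may integrate over $\Gc$. The left integral is at most $0$ by \eqref{eq:hecke}, because $\zeta(7/8)<0\le L(7/8,\chi_{D_0})$. By \eqref{eq:unfold} the right integral is $2\sum\rho(A)I(Y/A)-24h(D)\log\eps_D$.
\end{proof}

\begin{lem}\label{lem:I}
Let $G(T)=3.42\,T^{7/8}-121.8\,T^{1/8}+109.7$. Then
\begin{align}
I(T)&\ge G(T)+12\log2T&&(T\ge1),\label{eq:I1}\\
I(T)&\ge3T^{7/8}-24&&(T>0).\label{eq:I2}
\end{align}
\end{lem}

\begin{proof}
Let $T\ge1$ and $w(v)=\frac1{v\sqrt{1-v^2}}-\frac1v\ge0$. The substitution $v=1/\cosh t$ gives
$$I(T)=2\int_1^T\Psi(y)\frac{dy}y+2\int_0^1\Psi(Tv)w(v)\,dv.$$
The first term equals $\frac{16}7(T^{7/8}-1)-112(T^{1/8}-1)+12\log T$. In the second we use $\Psi(Tv)\ge T^{7/8}v-7T^{1/8}+6$. This is clear if $Tv\ge1$, and otherwise its right side is negative. Since $\int_0^1w(v)\,dv=\log2$ and $\int_0^1vw(v)\,dv=\frac\pi2-1$, we obtain
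$$I(T)\ge\bigl(\pi+\tfrac27\bigr)T^{7/8}-(112+14\log2)T^{1/8}+\tfrac{768}7+12\log2T,$$
which implies \eqref{eq:I1}.

The bound \eqref{eq:I2} is trivial for $T\le1$. For $T=v^8\ge1$ it suffices, by \eqref{eq:I1}, that $0.42v^7-121.8v+96\log v+142$ be positive. The derivative of this function is convex and is negative at $v=1$, so it has a single zero in $[1,\infty)$. This zero lies between $1.67$ and $1.68$, where the function exceeds $3$.
\end{proof}

\section{Remarks on Our Special Discriminants}\label{sec:rd}

In this section $D=m^2+r$ is of R-D type.

\begin{lem}\label{lem:unit}
We have $\eps_D<2D$. If $r\in\{1,\pm4\}$, then $\eps_D<2\sqrt D$.
\end{lem}

\begin{proof}
The positive integers $t=(4m^2+2r)/|r|$ and $u=4m/|r|$ satisfy $t^2-Du^2=4$. So $\Oc_D$ contains the unit
\begin{equation}\label{eq:eta}
\eta=\frac{t+u\sqrt D}2=\frac{(m+\sqrt D)^2}{|r|},\qquad1<\eta<t\le\frac{4D}{|r|}+2.
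\end{equation}
This gives $\eps_D<2D$ for $|r|\ge3$. The case $|r|=2$ is impossible modulo $4$. For $|r|=1$ and $|r|=4$ we use the units $m+\sqrt D$ and $(m+\sqrt D)/2$.
\end{proof}

The next lemma is of a classical kind; compare \cite{ACH}.

\begin{lem}\label{lem:norm}
Let $N$ be an integer with $0<4|N|<m-1$. If $x^2-Dy^2=4N$ is solvable in integers, then $N$ or $-4N/r$ is the square of an integer.
\end{lem}

\begin{proof}
Take a solution $x,y\ge0$ with $y$ least, and put $k=x-my$. Then
\begin{equation}\label{eq:k}
k^2+2mky-ry^2=4N.
\end{equation}
We are done if $y=0$ or $k=0$, so suppose $yk\ne0$. From $m\ge6$ and $|r|\le4m$ we get $0<x<2my$, that is, $|k|<my$.

The second root of \eqref{eq:k}, as an equation in $y$, is $y'=2mk/r-y$. It is an integer, because $k$ is even if $4\mid r$, and $r\mid2m$ otherwise. By minimality
$$|r|y^2\le|ryy'|=|4N-k^2|\le k^2+4|N|.$$
Now \eqref{eq:k} gives $2m|k|y\le2k^2+8|N|$. Hence $my-1\le|k|(my-|k|)\le4|N|$, a contradiction.
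\end{proof}

If $D$ is fundamental and $h(D)=1$, then for each prime $\ell$ that is not inert one of $\pm\ell$ is a norm from $\Oc_D$. So we get the following.

\begin{cla}\label{cla:inert}
Let $D$ be fundamental with $h(D)=1$. Then every prime $\ell<(m-1)/4$ has $\chi_D(\ell)=-1$, unless $|r|\in\{\ell,4\ell\}$, in which case $\ell\mid D$.
\end{cla}

\begin{lem}\label{lem:180}
If $h(D)=1$, then $\sqrt D<180$. If in addition $r\in\{1,\pm4\}$, then $\sqrt D<90$.
\end{lem}

\begin{proof}
The term $A=1$ of Lemma \ref{main}, together with \eqref{eq:I1}, gives $G(Y)<12\log(\eps_D/2Y)$. By Lemma \ref{lem:unit} we get $G(Y)<12\log4Y$ in general, and $G(Y)<12\log2$ in the second case. But
$$G(45)>9.3>12\log2,\qquad G(90)>71.3>12\log360,$$
and $G(T)-12\log T$ is increasing for $T\ge45$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

The numbers \eqref{list1} are the discriminants of the $43$ fields of \cite{MW1}, so they are of R-D type and have class number one. Now let $D=m^2+r$ be of R-D type with $h(D)=1$.

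\subsection*{Fundamental discriminants}
Suppose that $D$ is even. If $m\ge10$, then Claim \ref{cla:inert} with $\ell=2$ gives $r=\pm8$. If $m\le9$, then $D\le117$, and by \eqref{eq:genus} either $D$ is in \eqref{list1} or $D\in\{76,88\}$. These two numbers are not of R-D type.

Suppose that $D$ is odd. Let $a$ be the odd part of $|r|$ and write $m=an$. Then $D=a(an^2\pm4)$ if $m$ is odd, and $D=a(an^2\pm1)$ if $m$ is even. If $n=1$, we rewrite $D$ as $(a\pm2)^2-4$. If $a,n>1$, then $a$ is a prime $p\equiv3\pmod4$ by \eqref{eq:genus}.

In view of Lemma \ref{lem:180}, four cases remain, where $p\equiv3\pmod 4$:
\begin{enumerate}
\item[(i)] $r=\pm4$ with $m$ odd, or $r=1$ with $m$ even, and $m<90$;
\item[(ii)] $r=\pm8$ with $m\le180$ even;
\item[(iii)] $r=\pm4p$ with $m=pn\le180$ and $n\ge3$ odd;
\item[(iv)] $r=-p$ with $m=pn\le180$ and $n$ even.
\end{enumerate}

For $m\le45$, the numbers in these cases that satisfy \eqref{eq:genus} are those in \eqref{list1} and the following $26$. Each of the latter violates Claim \ref{cla:inert} at the prime shown.
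$$\begin{array}{c|l}
\ell&D\\\hline
2&257,\ 321,\ 401,\ 473,\ 577,\ 1297,\ 1601,\ 1761\\
3&229,\ 316,\ 469,\ 568,\ 733,\ 892,\ 1093,\ 1756,\ 2029\\
5&1016,\ 1101,\ 1229,\ 1304,\ 1436,\ 1509,\ 2021\\
7&1373,\ 1772
\end{array}$$

For $m\ge46$, Claim \ref{cla:inert} applies to all $\ell\le11$, and for each $r$ it gives congruence conditions on $m$. For $r=8$, for example, they are
$$6\mid m,\quad m\equiv0,\pm2\ (5),\quad m\equiv\pm2,\pm3\ (7),\quad m\equiv0,\pm3,\pm4\ (11).$$
In all, $19$ pairs $(m,r)$ satisfy these conditions. The pairs $(53,4)$ and $(69,12)$ give $D=29\cdot97$ and $D=3\cdot37\cdot43$, contrary to \eqref{eq:genus}. The other $17$ violate Claim \ref{cla:inert} at the prime shown.
$$\begin{array}{c|l}
\ell&(m,r)\\\hline
13&(74,1),\ (83,4),\ (102,8),\ (180,8),\ (70,-8),\ (86,-8),\\
&(111,12),\ (135,-12),\ (77,28),\ (175,28),\ (105,-28)\\
17&(150,8),\ (170,-8),\ (93,-12),\ (88,-11),\ (142,-71)\\
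19&(133,28)
\end{array}$$
So the list \eqref{list1} is complete.

\subsection*{Non-fundamental discriminants}
Let $f>1$ and write $\eps=\eps_{D_0}=(t+u\sqrt{D_0})/2$. By \eqref{eq:cond}, $h(D)=1$ means that $h(D_0)=1$ and $e=\psi$. Lemma \ref{lem:unit} then gives
\begin{equation}\label{eq:psi}
\eps^\psi<2f^2D_0.
\end{equation}

First let $\psi=1$, so that $f=2$ and $D_0\equiv1\pmod8$. If $m$ is even, then $D_0=(m/2)^2+r/4$ is of R-D type, and so $D_0=17$ or $33$.

If $m$ is odd, then so is $r$. One of $\pm2$ is a norm from $\Oc_{D_0}$, so $x^2-Dy^2=\pm32$ is solvable, and Lemma \ref{lem:norm} gives $m\le33$. We have $|r|>1$, since $(m^2-1)/4$ is even. As $|r|$ is a proper divisor of $D_0$, \eqref{eq:genus} shows that $r=p\equiv3\pmod4$. The conditions $p\mid m$ and $m^2+p\equiv4\pmod{32}$ leave $D_0=33,57,273$, and the last contradicts \eqref{eq:genus}. Since $h(57)=1$, the case $\psi=1$ gives exactly $D=68,132,228$.

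Now let $\psi\ge2$. We show that $D_0$ is of R-D type. From $\eps^2>(u^2-1)D_0$ and \eqref{eq:psi} we get
\begin{equation}\label{eq:u}
(u^2-1)\eps^{\psi-2}<2f^2.
\end{equation}
If $\psi\ge3$, then $f\le\psi^2$, because $\psi\ge\varphi(f)\ge\sqrt f$ for $f\ne2,6$. Suppose that $u\ge5$. Then $\eps>10$, and \eqref{eq:u} forces $\psi=2$, $f\in\{4,6\}$ and $u\le8$. In this case $D_0\equiv1\pmod8$, so $u$ is even. Thus in all cases $u\in\{1,2,3,4,6,8\}$.

If $u\le2$, then $D_0=t^2\pm4$ or $(t/2)^2\pm1$. For the other four values $u^2$ cannot divide $t^2+4$. Hence $u^2D_0=t^2-4$, and for these $u$ this implies $t=ju\pm2$ with an integer $j\ge1$. Then $D_0=j^2\pm4j/u$. So $D_0$ is of R-D type and belongs to \eqref{list1}.

In \eqref{list1} the prime $2$ splits only for $D_0=17,33$, and $3$ splits only for $D_0=13,28,37$. We list the pairs $(D_0,f)$ that satisfy both \eqref{eq:psi} and $e=\psi$.

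If $\psi=2$, then either $f=2$ and $D_0$ is even, or $f=3$ and $3$ splits, or $f=4$ and $2$ splits. We need \eqref{eq:u} and $f\nmid u$. This gives
$$(8,2),\ (12,2),\ (13,3),\ (37,3),\ (17,4).$$

If $\psi=3$, then either $f=2$ and $D_0\equiv5\pmod8$, or $f=3$ and $3\mid D_0$, or $(D_0,f)=(33,6)$. Here \eqref{eq:psi} leaves
$$(5,2),\ (13,2),\ (21,2),\ (29,2),\ (53,2),\ (12,3),\ (21,3),$$
and $e=3$ for all of them.

Let $\psi\ge4$. Since $\eps^2>D_0/2$, we have $\eps^{\psi-2}<4\psi^4$, whence $\varphi(f)\le\psi<48$. So $f$ has at most three prime factors. As $2$ and $3$ do not both split, $f<3\psi$, and therefore $\eps^\psi<18\psi^2D_0$. This forces $\psi\le22$ and $\eps^4<288D_0$, so that
$$D_0\in\{5,8,12,13,17,21,29,53,77,173\}.$$
For these fields \eqref{eq:psi} holds with $e<\psi$ for $(5,8)$, $(5,13)$, $(8,5)$, $(12,4)$, $(21,5)$, $(29,5)$. It holds with $e=\psi$ exactly for
$$(5,f)\text{ with }f=3,4,5,6,7,9,11,\qquad(8,f)\text{ with }f=3,4,7,\qquad(13,9).$$

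We have found $23$ discriminants with $\psi\ge2$, all of class number one. Exactly five of them are not of R-D type, namely $52$, $116$, $180$, $212$ and $1053$. The other $18$, together with $68$, $132$ and $228$, form the list \eqref{list2}. The theorem is proved.

\section{Proof of Theorems \ref{thm:2}, \ref{thm:3} and \ref{thm:4}}\label{sec:others}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The term $A=1$ of Lemma \ref{main} and \eqref{eq:I2} give $h(D)\log\eps_D>\frac14Y^{7/8}-2$, and $\frac14\cdot2^{-7/8}>0.136$. The rest follows from Lemma \ref{lem:unit}, since the increasing function $(0.136D^{7/16}-2)/\log2D$ exceeds $2$ at $2\cdot10^5$ and $339$ at $10^{11}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $D'=D$ if $D$ is odd and $D'=D/4$ otherwise, and put $\nu=\omega(D')$. Each of the $2^\nu$ divisors $A$ of $D'$ with $(A,D'/A)=1$ has $\rho(A)\ge1$: take $B=A$ for odd $D$ and $B=0$ for even $D$. Summing \eqref{eq:I2} over these $A$ in Lemma \ref{main}, we get
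$$12\,h(D)\log\eps_D>2^\nu\Bigl(3\bigl(Y/\sqrt{D'}\bigr)^{7/8}D'^{\,1/4}\prod_q\kappa(q)-24\Bigr).$$
Here $q$ runs over the prime powers exactly dividing $D'$, and $\kappa(q)=\frac12(q^{3/16}+q^{-11/16})$.

The function $\kappa$ always exceeds $0.84$, increases for $q\ge5$, and exceeds $1$ for $q\ge37$. At $q=7,11,13,17,19,23,29,31$ it exceeds
$$0.851,\ 0.879,\ 0.894,\ 0.921,\ 0.934,\ 0.957,\ 0.989,\ 0.999$$
respectively. Multiplying these numbers and $0.84^3$, we find $\prod\kappa(q)>0.32$. By \eqref{eq:genus2}, the quantity $|Cl(D)^2|\log\eps_D$ therefore exceeds $0.087D^{1/4}-4$ for odd $D$ and $0.056D^{1/4}-2$ for even $D$. This proves the inequality.

The other statements follow from Lemma \ref{lem:unit}, because $\frac1{18}D^{1/4}-4$ exceeds $\log2D$ for $D\ge10^{11}$ and $\log(2\sqrt D)$ for $D\ge10^{10}$.
\end{proof}

We remark that the lists of R-D fields with class number two \cite{MW2} and with class group of exponent two \cite{LMW} are now complete as well. A field missing from them would be the exception in Tatuzawa's theorem \cite{Ta}, so it would have $D\ge e^{11.2}$ and $L(1,\chi_D)<0.241/\log D<0.022$. It would also have $D<10^{11}$ by Theorem \ref{thm:3}. But in this range Theorem \ref{thm:2} gives $L(1,\chi_D)>0.04$.

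\begin{proof}[Proof of Theorem \ref{thm:4}]
By Theorem \ref{thm:qrh} and the explicit formula, as in \cite[Theorem 13.7]{MV}, we have $\sum_{k\le t}\Lambda(k)\chi_D(k)\ll t^{7/8}\log t\log Dt$. So for fixed $\delta>0$ and $z\ge(\log D)^{8+\delta}$ partial summation gives
\begin{equation}\label{eq:euler}
L(1,\chi_D)\sim\prod_{p\le z}\Bigl(1-\frac{\chi_D(p)}p\Bigr)^{-1}.
\end{equation}
The lower bound now follows from $\prod_{p\le z}(1+1/p)\sim e^\gamma\log z/\zeta(2)$, the class number formula and Lemma \ref{lem:unit}.

For the upper bound fix an odd prime $a$ and let $D=(an)^2+4a$ with $N<n\le2N$, where $N\to\infty$. Put $y=\frac1{10}\log N$, $z=(\log N)^9$ and $P=\prod_{p\le y}p=N^{1/10+o(1)}$. For $p\nmid2a$ we have $\sum_{n\bmod p}\chi_D(p)=-1$, and $\chi_D(2)=-1$ for odd $n$. So there is a residue class of $n$ modulo $P$ on which $\chi_D(p)=-1$ for all $p\le y$, $p\ne a$.

Almost all $n$ in this class give a square-free $D$. Indeed, the primes $y<p\le N^{2/3}$ exclude $O(N/(Py)+N^{2/3})$ values. If $p>N^{2/3}$ and $p^2\mid D$, then $an^2+4=kp^2$ with $k\ll N^{2/3}$, and each of these Pell equations has $O_a(\log N)$ solutions in our range.

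The sum $\sum_{y<p\le z}\chi_D(p)/p$ is bounded, and its mean over our class is $o(1)$, since $\chi_D(p)$ has mean $-1/p+O(pP/N)$. Hence it is at most $o(1)$ for some square-free $D$ in the class. For this $D$, \eqref{eq:euler} gives
$$L(1,\chi_D)\le\Bigl(1+\frac1a+o(1)\Bigr)\frac{2c_0}{\log\log D}.$$
Finally $\eps_D>\sqrt D-1$, and the unit \eqref{eq:eta} satisfies $\eta\sim D/a$. So $\eta<\eps_D^2$, whence $\eps_D=\eta$ and $\log\eps_D\sim\log D$. We apply the class number formula and let $a\to\infty$.
\end{proof}

\section{A Second Proof of Theorem \ref{thm:1}}\label{sec:second}

Our treatment of the non-fundamental discriminants used only the list \eqref{list1} and Lemmas \ref{lem:unit} and \ref{lem:norm}. The fundamental $D<10^9$ are covered by the computer searches of Mollin and Williams \cite{MW1,MW3}. So it is enough to prove the following without Theorem \ref{thm:qrh}.

\begin{lem}
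If $D\ge10^9$ is a fundamental discriminant of R-D type, then $h(D)>1$.
\end{lem}

The determinant argument below is OpenAI's, in the simplified form presented by Granville \cite[\S4]{Gr}, who credits Green, van Dijk and Pollack. We make it explicit, and we obtain the non-vanishing from a Wronskian, as in the Thue--Siegel method.

\begin{proof}
Suppose that $h(D)=1$. Put $J=D^2$, $M=100J$ and $W=5D^{5/4}$. The points $(\alpha,\bar\alpha)$ with $\alpha\in\Oc_D$ form a lattice of covolume $\sqrt D$, and $4W^2=M\sqrt D$. So some square of side $2W$, parallel to the axes and with centre $(c,c')$, contains $M$ of them. We fix these $M$ points.

There are $R=50J(J+1)$ monomials $x^iz^j$ with $i+100j<M$. Summing over them, we have $S:=\sum i>RM/3$ and $\sum j<RJ/3$. Consider the matrix with entries $(\partial/\partial x)^n(x^iz^j)$ evaluated at $(\alpha,\bar\alpha)$. Its rows are indexed by the monomials, and its columns by our points and by $0\le n<2J$.

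The rows are linearly independent. Otherwise there is a non-zero combination $C(x,z)=\sum_{j<J}C_j(x)z^j$ of our monomials such that $C(x,\bar\alpha)$ vanishes to order at least $2J$ at $x=\alpha$, for each of our points. Choose among the $C_j$ a basis of their span. Its Wronskian is a non-zero polynomial of degree less than $\sum_j(M-100j)=R$. For at least $M-J$ of our points $C(x,\bar\alpha)$ is a non-zero member of the span, and then the Wronskian vanishes to order at least $J+1$ at $\alpha$. This is impossible, since $(M-J)(J+1)>R$. So the matrix has a non-zero $R\times R$ minor $\Delta\in\Oc_D$.

Let $p>100$ be inert, so that $\alpha^p\equiv\bar\alpha\pmod p$. Replace each $x^iz^j$ by $x^{i-kp}(x^p-z)^kz^j$, where $k=\lfloor i/p\rfloor$. This adds only monomials with smaller $i+100j$, so $\Delta$ is unchanged. The ideal $(p,x^p-z)^k$ of $\Z[x,z]$ is stable under $\partial/\partial x$, so the new row is divisible by $p^k$. Hence $p$ divides $\Delta$ to an exponent of at least $S/p-R$.

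Replacing $x^iz^j$ by $(x-c)^i(z-c')^j$ also leaves $\Delta$ unchanged, and the entries of that row are then at most $W^{i+j}(M/W)^{2J}$ in absolute value. Therefore
$$|\Delta|\le R^R\,W^{1.01S}(M/W)^{2JR}.$$
The same bound holds for $\bar\Delta$, on exchanging $c$ and $c'$. Now $\Delta\bar\Delta$ is a non-zero integer. Taking logarithms, dividing by $2S$ and using $\sum_{p\le J}\log p\le J\log4$, we get
\begin{align*}
\sum_{\substack{100<p\le J\\\chi_D(p)=-1}}\frac{\log p}p&\le1.01\log W+0.06\log\frac MW+\frac3M(\log R+J\log4)\\
&<1.31\log D+1.9.
\end{align*}
We have $\log t-2<\sum_{p\le t}(\log p)/p<\log t$ for $t>1$, and at most two primes ramify, by \eqref{eq:genus}. Hence
\begin{equation}\label{eq:split}
\sum_{\substack{p\le J\\\chi_D(p)=1}}\frac{\log p}p>0.69\log D-8.7>5.
\end{equation}

On the other hand, let $\pi_+(T)$ be the number of split primes up to $T$, and let $F$ be the indicator function of $[Y/2T,\infty)$. Then $P_F(z)$ counts the pairs $\pm v$ of primitive vectors with $|v|^2\le2T/Y$ in a lattice of covolume $1$. If there are at least two such pairs, then vectors with consecutive directions span non-overlapping triangles of area at least $1/2$. So $P_F\le\max(1,2\pi T/Y)$. Since $\rho(p)=2$ for split $p$, formula \eqref{eq:unfold} and Lemma \ref{lem:unit} give
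$$8\log(2+\sqrt3)\,\pi_+(T)\le4\log(2D)\max(1,2\pi T/Y).$$
By Claim \ref{cla:inert}, $\pi_+(T)=0$ for $T<Y/2\pi$. Thus $\pi_+(T)\le5T\log(2D)/\sqrt D$ for all $T$. By partial summation the sum in \eqref{eq:split} is at most
$$\frac{10\log(2D)\,(\log D+\log^2D)}{\sqrt D},$$
which is less than $4$ for $D\ge10^9$. This contradiction proves the lemma.
\end{proof}

\end{document}
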